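\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\h}{{\rm h}}
\newcommand{\nh}{\nabla_\h}
\newcommand{\uin}{u_{\rm in}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\vv}[1]{\boldsymbol{#1}}
\newcommand{\al}{\vv\alpha}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Large Fourier mode in a cylinder]{A short proof of the global stability of large Fourier mode for 3-D Navier-Stokes equations in a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
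N. Liu, Y. Liu and P. Zhang proved that data with one large angular frequency generate global solutions of the classical and of the anisotropic Navier-Stokes equations in an infinite cylinder, and that the angular Fourier coefficients of these solutions decay. We give a short proof of both theorems. It rests on one scalar convolution inequality for the energies of the angular modes, which is closed by one continuity argument. In the anisotropic case the proof needs fewer hypotheses and gives faster decay.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be the unit disc of $\R^2$ and $\Omega=D\times\R$. This paper is concerned with the system
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\p_tu+u\cdot\nabla u-(\Delta_\h+\nu^2\p_3^2)u+\nabla P=0,\qquad (t,x)\in\R^+\times\Omega,\\
&\dive u=0,\qquad u|_{\p\Omega}=0,\qquad u|_{t=0}=\uin,
\end{aligned}
\right.
\end{equation}
where $\Delta_\h=\p_1^2+\p_2^2$. We call it $(NS)$ when $\nu=1$ and $(ANS)$ when $\nu=0$. The second system models geophysical flows whose vertical viscosity is negligible.

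Global weak solutions of $(NS)$ go back to Leray \cite{Leray} and Hopf \cite{Hopf}. For large data, global strong solutions are known under structural assumptions, the classical one being axial symmetry without swirl \cite{La,UY}. Y. Liu and Zhang \cite{LZ} showed that in $\R^3$ fast oscillation in the angular variable is another such assumption. N. Liu, Y. Liu and Zhang \cite{LLZ} then treated the cylinder, with data given in the cylindrical coordinates $(r,\theta,z)$ by
\begin{equation}\label{data}
\begin{aligned}
\uin={}&N^\delta\bigl(a^r\vv e_r+N^{-1}a^\theta\vv e_\theta+a^z\vv e_z\bigr)\cos N\theta\\
&+N^\delta\bigl(b^r\vv e_r+N^{-1}b^\theta\vv e_\theta+b^z\vv e_z\bigr)\sin N\theta .
\end{aligned}
\end{equation}
Here $N$ is a positive integer and the profile $\al=(a^r,a^\theta,a^z,b^r,b^\theta,b^z)$ depends only on $(r,z)$. We always assume that $\uin$ belongs to the space $L^2_\sigma$ of divergence-free fields tangent to $\p\Omega$, as the initial value of any solution in $C([0,\infty[;L^2)$ must. The solutions have the form
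\begin{equation}\label{form}
u^\lozenge=c_0^\lozenge(t,r,z)+\sum_{k\ge1}\bigl(c_k^\lozenge(t,r,z)\cos kN\theta+s_k^\lozenge(t,r,z)\sin kN\theta\bigr),\qquad \lozenge\in\{r,\theta,z\},
\end{equation}
and we put $\vv u_0=(c_0^r,c_0^\theta,c_0^z)$ and $\vv u_k=(c_k^r,c_k^\theta,c_k^z,s_k^r,s_k^\theta,s_k^z)$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and $\|f\|_{H^{0,n}}^2=\sum_{j\le n}\|\p_3^jf\|^2$.

Our purpose is to give a short proof of the two theorems of \cite{LLZ}. The first is \cite[Theorem 1.1]{LLZ}, with $k^{-2}$ in place of $k^{-1}$.

\begin{thm}\label{thm1}
There is an absolute constant $\e>0$ with the following property. Let $\delta\in[0,\frac14[$, $\eta\in[0,\frac12-\delta[$ and $\al\in H^{0,1}$ satisfy
\begin{equation}\label{small1}
\bigl(N^{\delta-\frac14}+N^{\delta+\eta-\frac12}\bigr)\|\al\|^{\frac12}\|\p_z\al\|^{\frac12}\le\e .
\end{equation}
Then $(NS)$ with data \eqref{data} has a unique global solution $u\in C([0,\infty[;H^{0,1})$ with $\nabla u\in L^2(\R^+;H^{0,1})$. It has the form \eqref{form}, and for $t\geq0$, $j\in\{0,1\}$ and $k\ge1$,
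\begin{equation}\label{decay1}
\|\p_z^j\vv u_0(t)\|\le2N^{\delta-\frac14}\|\p_z^j\al\|,\qquad
\|\p_z^j\vv u_k(t)\|\le4k^{-2}N^{\delta-\eta(k-1)}\|\p_z^j\al\| .
\end{equation}
\end{thm}

We turn to $(ANS)$. Its well-posedness in Sobolev spaces with only vertical regularity is due to Chemin, Desjardins, Gallagher and Grenier \cite{CDGG} and to Iftimie \cite{If}; for critical spaces see \cite{Pa,CZ}. The next statement contains \cite[Theorem 1.2]{LLZ}.

\begin{thm}\label{thm2}
For each integer $m\ge2$ there is $\e=\e(m)>0$ with the following property. Let $\delta\in[0,\frac14[$, $\eta\in[0,\frac12-\delta[$ and $\al\in H^{0,m+1}$ satisfy
\begin{equation}\label{small2}
N^{\delta-\frac14}\|\al\|_{H^{0,m+1}}\le\e,\qquad
N^{\delta+\eta-\frac12}\|\al\|^{\frac12}\|\p_z\al\|^{\frac12}\le\e .
\end{equation}
Then $(ANS)$ with data \eqref{data} has a unique global solution $u\in C([0,\infty[;H^{0,m})$ with $\nh u\in L^2(\R^+;H^{0,m})$. It has the form \eqref{form} and satisfies
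\begin{equation}\label{Hn}
\|u\|_{L^\infty(\R^+;H^{0,n})}^2+\|\nh u\|_{L^2(\R^+;H^{0,n})}^2\le N^{2\delta}\|\al\|_{H^{0,n}}^2,\qquad 0\le n\le m+1 .
\end{equation}
Moreover, for $t\geq0$, $j\in\{0,1\}$ and $k\ge1$,
\begin{equation}\label{decay2}
\begin{aligned}
\|\p_z^j\vv u_0(t)\|&\le2N^{\delta-\frac14}\|\p_z^j\al\|,\\
\|\p_z^j\vv u_k(t)\|&\le4k^{-m}N^{\delta-\min\{\eta(k-1),\frac{3m}4\}}\|\p_z^j\al\| .
\end{aligned}
\end{equation}
\end{thm}

\begin{rmk}
Let us check that Theorem \ref{thm2} implies the result of \cite{LLZ}. There $m\ge3$ and $\eta\ge\frac14$, and the first condition of \eqref{small2} is replaced by the stronger one
\[
\bigl(N^{\delta-\frac14}+N^{-\frac{1-\eta}m}\bigr)\sum_{j\le m+1}\|\p_z^j\al\|\le\e,
\]
where $\e$ also depends on $m$ through the proof. The conclusions there are \eqref{Hn} for $n=m$ with an additional nonnegative term on the right, the above bound for $\vv u_0$ up to a constant, and, for $\sigma\in\,]\frac1{2m-3},\frac12[$,
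\[
\|\p_z^j\vv u_k(t)\|\le C_\sigma k^{-\sigma(m-j)}N^{\delta-\min\{\eta(k-1),\beta_j\}}\|\p_z^j\al\|,\qquad
\beta_j=\bigl(\tfrac12-\eta-\delta\bigr)(m-j)+\eta .
\]
(The two cases of the minimum are displayed separately in \cite{LLZ}, according to whether $k\le[\beta_j/\eta]+1$.) This follows from \eqref{decay2}, because $\sigma(m-j)\le m$ and $\beta_j\le\frac m4+\frac12\le\frac{3m}4$.
\end{rmk}

\begin{rmk}
Several ideas below come from \cite{LLZ}, which contains the only earlier proof that we know. They are the gain of $N^{-1/4}$ in Ladyzhenskaya's inequality for an oscillating mode, the angular Poincar\'e inequality, the truncated exponential weight, and the interpolation against a high vertical derivative. We obtain the gain by the argument of Strauss' radial lemma \cite{St}. Trapping the modes of a Galerkin approximation under a fixed envelope is in the spirit of Mattingly and Sinai \cite{MS}. The use of $\p_3u^3=-\dive_\h u^\h$ to recover the missing vertical derivative is standard since \cite{CDGG}. No estimate is quoted from these papers.

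The simplification has three sources.
\begin{enumerate}
\item The modes are taken as complex vector fields, so the equations are never written in cylindrical coordinates.
\item A vertical norm adapted to the data makes the estimates for $j=0$ and $j=1$ a single estimate. One weight then suffices, and its convolution property needs no case analysis.
\item For $(ANS)$, the bound on the modes itself gives the smallness needed in the $H^{0,m+1}$ energy estimate. This removes the separate global existence proof of \cite{LLZ}, with its splitting around a Stokes flow and its induction on the number of derivatives.
\end{enumerate}
\end{rmk}

\noindent{\bf Notations:} We write $x=(x_\h,z)$, $u=(u^\h,u^3)$ and $\nabla_\nu=(\nh,\nu\p_3)$. We set $\jap k=\max\{1,|k|\}$. The notation $a\lesssim b$ means $a\le Cb$, where $C$ is absolute for $(NS)$ and depends only on $m$ for $(ANS)$. Let $\cV=\{f\in H^1_0(\Omega)^3:\dive f=0\}$, whose closure in $L^2$ is $L^2_\sigma$. Solutions are understood in the usual variational sense, with test fields in $\cV$.

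The letter $H$ denotes a Hilbert space of functions of $z$ with norm $|g|_H^2=\sum_{j\le n}\kappa_j\|g^{(j)}\|_{L^2(\R)}^2$, where $\kappa_j>0$. For $H=H^n(\R)$, all $\kappa_j$ equal $1$ and we write $|g|_n$. The inner products of $L^2(\Omega)$ and $L^2(D;H)$ are $(\cdot|\cdot)$ and $(\cdot|\cdot)_H$. Given $T\ge0$, we put
\[
\|f\|_{p,H}=\|f\|_{L^p(]0,T[\times D;H)},\qquad
\|f\|_{E(H)}^2=\sup_{t\le T}\|f(t)\|_{L^2(D;H)}^2+\|\nabla_\nu f\|_{2,H}^2 .
\]

\section{Ideas of the proof}\label{sec2}

We first set up the approximate solutions and their modes. We then state one a priori estimate for each system and deduce the theorems.

\subsection{The energy inequality for the modes}
Let $R_\varphi$ be the rotation of angle $\varphi$ about the axis, and $(T_\varphi f)(x)=R_{-\varphi}f(R_\varphi x)$. Thus $T_\varphi$ shifts $\theta$ in the cylindrical components of $f$. A complex field $f$ is called a \emph{$k$-mode} if $T_\varphi f=e^{ikN\varphi}f$ for all $\varphi$. A real field invariant under $T_{2\pi/N}$ is the sum of its $k$-modes
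\[
u_k=\frac1{2\pi}\int_0^{2\pi}e^{-ikN\varphi}T_\varphi u\,d\varphi,\qquad k\in\Z,\qquad u_{-k}=\overline{u_k}.
\]
This is the expansion \eqref{form}, and $\|\p_z^j\vv u_0\|=\|\p_3^ju_0\|$, while $\|\p_z^j\vv u_k\|=2\|\p_3^ju_k\|$ for $k\ge1$. By rotation invariance, distinct modes are orthogonal for $(f|g)_H$ and for $(\nabla_\nu f|\nabla_\nu g)_H$, and
\begin{equation}\label{select}
(u\cdot\nabla u|u_k)_H=\sum_{p+q=k}(u_p\cdot\nabla u_q|u_k)_H .
\end{equation}

Let $S$ be the Stokes operator, that is, the self-adjoint operator on $L^2_\sigma$ defined by the form $(\nabla f|\nabla g)$ on $\cV$. For $\Lambda\ge1$, let $J_\Lambda=\mathbf 1_{[0,\Lambda^2]}(S)$ and let $\cS_\Lambda\subset\cV$ be its range, on which $\|\nabla f\|\le\Lambda\|f\|$. The projection $J_\Lambda$ commutes with the $T_\varphi$ and with vertical translations, because these preserve the form. Hence it commutes with $\p_3$ and with $u\mapsto u_k$, and these operators map $\cS_\Lambda$ (complexified) into itself. We define $u=u^\Lambda(t)\in\cS_\Lambda$ by
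\begin{equation}\label{galerkin}
(\p_tu|\phi)+(\nabla_\nu u|\nabla_\nu\phi)+(u\cdot\nabla u|\phi)=0\quad\forall\,\phi\in\cS_\Lambda,\qquad u(0)=J_\Lambda\uin .
\end{equation}
Since $H^1_0\subset L^4$, this is an ordinary differential equation in $\cS_\Lambda$ with bounded linear and quadratic terms. Its solution is global because $\|u(t)\|$ is nonincreasing, and is invariant under $T_{2\pi/N}$ by uniqueness. Only finitely many $u_k$ are nonzero, by $\|\nabla u_k\|\le\Lambda\|u_k\|$ and \eqref{fixed} below. So all the norms used in this paper are finite for $u^\Lambda$ and continuous in $T$. Until the appendix, $u$ stands for $u^\Lambda$, and no constant depends on $\Lambda$ or $T$.

Let $g$ be $u$ or one of the $u_k$. Taking $\phi=\sum_j\kappa_j(-\p_3^2)^jg$ in \eqref{galerkin} and integrating the real part in time, we get
\begin{equation}\label{energy}
\|g\|_{E(H)}^2\le\tfrac32\|g(0)\|_{L^2(D;H)}^2+3\int_0^T\bigl|(u\cdot\nabla u|g)_H\bigr|\,dt .
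\end{equation}

We may assume $\al\neq0$. Then $a_j=N^\delta\|\p_z^j\al\|$ is positive for $j=0,1$, and \eqref{data} gives
\begin{equation}\label{init}
\|\p_3^ju(0)\|^2\le\tfrac12N^{2\delta}\|\p_z^j\al\|^2
\end{equation}
for every $j$ for which the right side is finite. Let $V$ be the space $H^1(\R)$ with the norm
\[
|g|_V^2=a_0^{-2}\|g\|_{L^2(\R)}^2+a_1^{-2}\|g'\|_{L^2(\R)}^2,\qquad\text{and let}\quad A=(a_0a_1)^{\frac12}.
\]
The quantities to be estimated are
\[
E_k=\|u_k\|_{E(V)},\qquad Y_0=N^{\frac14}E_0,\qquad Y_k=E_k\quad(k\ne0).
\]
By \eqref{init}, we have $\|u_{\pm1}(0)\|_{L^2(D;V)}^2\le\frac12$, and the other modes vanish at $t=0$. We compare $Y_k$ with the envelope
\begin{equation}\label{omega}
\omega_k=\jap k^{-s}N^{-\min\{\eta(\jap k-1),\,b\}},\qquad
(s,b)=\begin{cases}(2,\infty)&\text{for }(NS),\\ (m,\frac{3m}4)&\text{for }(ANS).\end{cases}
\end{equation}
Note that $\omega_0=\omega_{\pm1}=1$ and $\sum_k\omega_k\lesssim1$.

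\subsection{Outline of the proof of Theorem \ref{thm1}}
Condition \eqref{small1} reads $AN^{-\frac14}+AN^{\eta-\frac12}\le\e$. In Section \ref{sec4} we prove the following.

\begin{prop}\label{prop1}
Let $\nu=1$ and let \eqref{small1} hold with $\e$ small enough. If $Y_k\le3\omega_k$ for all $k$, then $Y_k\le2\omega_k$ for all $k$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm1}]
At $T=0$ we have $Y_k\le\omega_k$. Finitely many $Y_k$ are nonzero and each is continuous in $T$. Hence Proposition \ref{prop1} gives $Y_k\le2\omega_k$ for all $k$ and all $T$. Since $\|\p_3^ju_k(t)\|\le a_jE_k$, this yields \eqref{decay1} for $u^\Lambda$. It also yields $\|u^\Lambda\|_{E(V)}\le\sum_kE_k\lesssim1$. The limit $\Lambda\to\infty$, the continuity in time and the uniqueness are routine, and are given in Appendix \ref{app}.
\end{proof}

\subsection{Outline of the proof of Theorem \ref{thm2}}
Put $M=N^\delta\|\al\|_{H^{0,m+1}}$, so that $a_0,a_1,A\le M$. Condition \eqref{small2} reads
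\begin{equation}\label{small3}
MN^{-\frac14}\le\e,\qquad AN^{\eta-\frac12}\le\e .
\end{equation}
In Section \ref{sec5} we prove the following.

\begin{prop}\label{prop2}
Let $\nu=0$ and let \eqref{small3} hold with $\e=\e(m)$ small enough. If
\begin{equation}\label{boot}
Y_k\le3\omega_k\quad\text{for all }k,\qquad \|u\|_{E(H^{m+1})}\le2M,
\end{equation}
then $Y_k\le2\omega_k$ for all $k$, and $\|u\|_{E(H^n)}\le N^\delta\|\al\|_{H^{0,n}}$ for $0\le n\le m+1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm2}]
The inequalities \eqref{boot} are strict at $T=0$, and Proposition \ref{prop2} improves both of them. By continuity its conclusions hold for all $T$. They give \eqref{Hn} and \eqref{decay2} for $u^\Lambda$, and Appendix \ref{app} completes the proof.
\end{proof}

\section{Anisotropic Sobolev inequalities}\label{sec3}

We need one lemma in the horizontal variables and one in the vertical variable.

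\begin{lem}\label{lemh}
For fields vanishing on $\p\Omega$, and with constants independent of $H$,
\begin{equation}\label{lady}
\|f\|_{2,H}\lesssim\|\nh f\|_{2,H},\qquad \|f\|_{4,H}\lesssim\|f\|_{E(H)} .
\end{equation}
If $f$ is a $k$-mode with $k\ne0$, then
\begin{equation}\label{gain}
\|f\|_{2,H}\lesssim(|k|N)^{-1}\|\nh f\|_{2,H},\qquad \|f\|_{4,H}\lesssim N^{-\frac14}\|f\|_{E(H)} .
\end{equation}
\end{lem}

\begin{proof}
Fix $t$, and set $F(x_\h)=|f(x_\h,\cdot)|_H$ and $G(x_\h)=|\nh f(x_\h,\cdot)|_H$. Then $F\in H^1_0(D)$ and $|\nh F|\le G$. We claim that
\begin{equation}\label{fixed}
\|F\|_{L^2(D)}\lesssim n^{-1}\|G\|_{L^2(D)},\qquad
\|F\|_{L^4(D)}^4\lesssim n^{-1}\|F\|_{L^2(D)}^2\|G\|_{L^2(D)}^2,
\end{equation}
with $n=1$ in general, and with $n=|k|N$ for a $k$-mode, $k\neq0$. The lemma follows by integration in time.

For $n=1$, these are the inequalities of Poincar\'e and Ladyzhenskaya. Let $n=|k|N\ge2$. The identity $f(R_\varphi x)=e^{ikN\varphi}R_\varphi f(x)$ shows that $F$ is radial and that $\p_\theta f=ikNf+\vv e_z\times f$. Hence $(n-1)F\le|\p_\theta f|_H\le rG$, that is, $F/r\le2G/n$. As $r\le1$, this gives the first inequality. It also gives
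\[
F(r)^2\le2\int_r^1\frac F\rho\,G\,\rho\,d\rho\le\frac4n\int_0^1G^2\rho\,d\rho,
\]
and the second inequality follows from $\|F\|_{L^4}^4\le\|F\|_{L^\infty}^2\|F\|_{L^2}^2$.
\end{proof}

\begin{lem}\label{lemv}
For functions $f,g$ on $\R$, and integers $\ell\ge1$ and $0\le i\le\ell$,
\begin{gather}
\|g\|_{L^\infty}\le A|g|_V,\qquad |fg|_V\le2A|f|_V|g|_V,\label{alg}\\
\|f^{(i)}g^{(\ell-i)}\|_{L^2}\le C\bigl(|f|_1|g|_\ell+|f|_\ell|g|_1\bigr).\label{tame}
\end{gather}
\end{lem}

\begin{proof}
We have $\|g\|_{L^\infty}^2\le\|g\|_{L^2}\|g'\|_{L^2}\le a_0a_1|g|_V^2$, and $|fg|_V\le\|f\|_{L^\infty}|g|_V+\|g\|_{L^\infty}|f|_V$ by Leibniz' rule. This proves \eqref{alg}. For \eqref{tame}, take the Fourier transform and use $|\xi|^i|\zeta|^{\ell-i}\le|\xi|^\ell+|\zeta|^\ell$, Young's inequality and $\|\widehat f\|_{L^1}\le C|f|_1$.
\end{proof}

The definition of $Y_k$ is made so that Lemma \ref{lemh} gives
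\begin{equation}\label{L4}
\|u_k\|_{4,V}\lesssim N^{-\frac14}Y_k\qquad\text{for every }k\in\Z .
\end{equation}

\section{Proof of Proposition \ref{prop1}}\label{sec4}

The following lemma serves for both systems.

\begin{lem}\label{lemmode}
Let $\nu\in\{0,1\}$ and suppose that $Y_k\le3\omega_k$ for all $k$. Then
\begin{align}
E_k^2&\le\omega_k^2+CN^{\eta-\frac12}\omega_k\,A\|\nabla u_k\|_{2,V}\qquad(k\ne0),\label{modek}\\
E_0^2&\le CN^{-\frac12}A\|\nabla u_0\|_{2,V}.\label{mode0}
\end{align}
\end{lem}

\begin{proof}
By \eqref{alg} and \eqref{L4},
\begin{equation}\label{product}
\|u_p\otimes u_q\|_{2,V}\le2A\|u_p\|_{4,V}\|u_q\|_{4,V}\lesssim AN^{-\frac12}\omega_p\omega_q .
\end{equation}
Each $u_p$ is divergence-free. So we may integrate by parts in \eqref{select}, and \eqref{energy} gives
\[
E_k^2\le\mathbf 1_{\{|k|=1\}}+CN^{-\frac12}A\|\nabla u_k\|_{2,V}\sum_{p+q=k}\omega_p\omega_q .
\]
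For $k=0$ the sum is $\lesssim1$, which proves \eqref{mode0}. For \eqref{modek} it remains to see that the sum is $\lesssim N^\eta\omega_k$. If $p+q=k$, then $\jap k\le\jap p+\jap q$, and therefore
\begin{gather*}
\min\{\eta(\jap p-1),b\}+\min\{\eta(\jap q-1),b\}\ge\min\{\eta(\jap k-1),b\}-\eta,\\
\jap p^{-s}\jap q^{-s}\le2^s\jap k^{-s}\bigl(\jap p^{-s}+\jap q^{-s}\bigr).
\end{gather*}
Thus $\omega_p\omega_q\le2^sN^\eta\omega_k(\jap p^{-s}+\jap q^{-s})$, and we can sum since $s\ge2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
For $\nu=1$ we have $\|\nabla u_k\|_{2,V}\le E_k$. So \eqref{mode0} gives $Y_0\le CAN^{-\frac14}\le C\e$. For $k\ne0$, \eqref{modek} gives $E_k^2\le\omega_k^2+C\e\omega_kE_k$, whence $E_k\le(1+C\e)\omega_k$. It suffices to take $C\e\le1$.
\end{proof}

\section{Proof of Proposition \ref{prop2}}\label{sec5}

Now $\nu=0$, and $E_k$ controls only the horizontal part of $\nabla u_k$. The second bound in \eqref{boot} will make up for this.

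\begin{proof}[Proof of Proposition \ref{prop2}]
\emph{Step 1. The estimate in $H^{0,n}$.} We have $(u\cdot\nabla u|u)=0$. For $1\le\ell\le m+1$, we write
\[
\p_3^\ell(u\cdot\nabla u)=\sum_{i=1}^2\p_i\p_3^\ell(u^iu)+u^3\p_3^{\ell+1}u+\sum_{i=0}^\ell\binom{\ell+1}{i+1}\p_3^i(\p_3u^3)\,\p_3^{\ell-i}u .
\]
Take the inner product with $\p_3^\ell u$, and integrate by parts in $x_\h$ in the first term and in $z$ in the second. The second term becomes $-\frac12\int_\Omega\p_3u^3|\p_3^\ell u|^2dx$. By \eqref{tame} and $|\p_3u^3|_\ell=|\dive_\h u^\h|_\ell\lesssim|\nh u|_\ell$, we obtain
\[
\bigl|(\p_3^\ell(u\cdot\nabla u)|\p_3^\ell u)\bigr|\lesssim\int_D\Bigl(|u|_1|u|_\ell|\nh u|_\ell+|\p_3u^3|_1|u|_\ell^2\Bigr)dx_\h .
\]
By H\"older's inequality and \eqref{lady}, the time integral of the right side is
\[
\lesssim\bigl(\|u\|_{4,H^1}+\|\p_3u^3\|_{2,H^1}\bigr)\|u\|_{E(H^\ell)}^2 .
\]
The first factor is $\lesssim\e$. Indeed $|g|_1\le M|g|_V$, so \eqref{L4} and \eqref{boot} give
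\[
\|u\|_{4,H^1}\lesssim MN^{-\frac14}\sum_kY_k\lesssim\e,\qquad
\|\p_3u_0^3\|_{2,H^1}=\|\dive_\h u_0^\h\|_{2,H^1}\lesssim ME_0\lesssim\e,
\]
while \eqref{gain}, the orthogonality of the modes and \eqref{boot} give
\[
\|\p_3(u-u_0)\|_{2,H^1}\lesssim N^{-1}\|\nh u\|_{2,H^2}\lesssim N^{-1}M\le\e .
\]
Thus \eqref{energy} and \eqref{init} yield, for $n\le m+1$,
\[
\|u\|_{E(H^n)}^2\le\tfrac34N^{2\delta}\|\al\|_{H^{0,n}}^2+C\e\|u\|_{E(H^n)}^2 .
\]
For $C\e\le\frac14$, this is the required bound.

\smallskip
\emph{Step 2. The nonzero modes.} By Plancherel's theorem in $z$ and H\"older's inequality,
\[
\|\p_3u_k\|_{E(V)}\le E_k^{1-\frac1m}\|\p_3^mu_k\|_{E(V)}^{\frac1m}.
\]
Let $a_*=\min\{a_0,a_1\}$. By \eqref{boot}, $\|\p_3^mu_k\|_{E(V)}\le a_*^{-1}\|u\|_{E(H^{m+1})}\le2M/a_*$. Since $m\ge2$ and $A\le M$, we also have $(A/M)^m\le a_0a_1/M^2\le a_*/M$. Consequently
\begin{equation}\label{interp}
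A\|\p_3u_k\|_{E(V)}\le2ME_k^{1-\frac1m}.
\end{equation}

Let $k\ne0$. If $E_k\le\omega_k$, there is nothing to prove. Otherwise $E_k>\omega_k\ge(|k|N^{\frac34})^{-m}$ by \eqref{omega}, so that $E_k^{-\frac1m}\le|k|N^{\frac34}$. Applying \eqref{gain} to $\p_3u_k$, and then \eqref{interp}, we find
\[
A\|\p_3u_k\|_{2,V}\lesssim\frac{M}{|k|N}E_k^{1-\frac1m}\le MN^{-\frac14}E_k\le\e E_k .
\]
Hence $A\|\nabla u_k\|_{2,V}\lesssim(A+\e)E_k$. By \eqref{small3} and $\eta<\frac12$, we have $(A+\e)N^{\eta-\frac12}\le2\e$. So \eqref{modek} gives $E_k^2\le\omega_k^2+C\e\omega_kE_k$, and $E_k\le2\omega_k$ if $C\e\le1$.

\smallskip
\emph{Step 3. The zero mode.} We estimate the terms of \eqref{select} for $k=0$ and $H=V$. The field $u_0$ is real and divergence-free, so
\[
(u_0\cdot\nabla u_0|u_0)_V=a_1^{-2}\bigl(\p_3u_0^\h\cdot\nh u_0-(\dive_\h u_0^\h)\,\p_3u_0\,\big|\,\p_3u_0\bigr).
\]
By \eqref{alg}, its modulus is $\lesssim A\int_D|\nh u_0|_V|u_0|_V^2\,dx_\h$. By \eqref{lady} and $E_0\le3N^{-\frac14}$, the time integral of this is $\lesssim AE_0^3\lesssim MN^{-\frac12}E_0$.

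For $p\ne0$, we integrate by parts in $x_\h$ only:
\[
(u_p\cdot\nabla u_{-p}|u_0)_V=-\sum_{i=1}^2(u_p^iu_{-p}|\p_iu_0)_V+\bigl(\p_3(u_p^3u_{-p})\big|u_0\bigr)_V .
\]
Here $\|u_p\otimes u_{-p}\|_{2,V}\lesssim MN^{-\frac12}\omega_p$ by \eqref{product}. Since $u_{-p}=\overline{u_p}$, the inequalities \eqref{alg}, \eqref{gain} and \eqref{interp} give
\[
\|\p_3(u_p^3u_{-p})\|_{2,V}\lesssim A\|u_p\|_{4,V}\|\p_3u_p\|_{4,V}\lesssim MN^{-\frac12}E_p^{2-\frac1m}\lesssim MN^{-\frac12}\omega_p .
\]
Also $\|u_0\|_{2,V}+\|\nh u_0\|_{2,V}\lesssim E_0$ by \eqref{lady}. Summing over $p$ and using \eqref{energy} with $u_0(0)=0$, we arrive at $E_0^2\lesssim MN^{-\frac12}E_0$. Therefore $Y_0\lesssim MN^{-\frac14}\le\e$, and $Y_0\le2$ for small $\e$.
\end{proof}

\appendix
\section{Passage to the limit and uniqueness}\label{app}

Let $n=1$ for $(NS)$ and $n=m$ for $(ANS)$. By Section \ref{sec2}, the following bounds are uniform in $\Lambda$: $u^\Lambda$ is bounded in $L^\infty(\R^+;H^{0,n})$, $\nabla_\nu u^\Lambda$ in $L^2(\R^+;H^{0,n})$, and $\nabla u^\Lambda$ in $L^2(0,T;H^{0,n})$ for each finite $T$. For $(ANS)$ the last bound uses \eqref{Hn} at order $m+1$. By \eqref{tame} and \eqref{lady}, $u^\Lambda\otimes u^\Lambda$ is bounded in $L^2(0,T;H^{0,n})$.

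\smallskip
\emph{Existence.} We use Hopf's compactness argument \cite{Hopf}. The union of the spaces $\cS_\Lambda$ is dense in $\cV$ and in $L^2_\sigma$. For $\phi$ in this union, \eqref{galerkin} shows that the functions $t\mapsto(u^\Lambda(t)|\phi)$ are equicontinuous for large $\Lambda$. So along a sequence $\Lambda\to\infty$, we have $u^\Lambda(t)\rightharpoonup u(t)$ in $L^2$ for every $t$, with $u(0)=\uin$. Together with the bound in $L^2(0,T;H^1)$, this gives strong convergence in $L^2$ on bounded subsets of $\R^+\times\Omega$. Hence $u^\Lambda\otimes u^\Lambda\rightharpoonup u\otimes u$ in $L^2(]0,T[\times\Omega)$, and $u$ solves \eqref{NS}. The invariance under $T_{2\pi/N}$ and all the bounds of Section \ref{sec2} pass to the weak limit.

\smallskip
\emph{Continuity in time.} We recall the Lions-Magenes lemma \cite[Chapter III, Lemma 1.2]{Te}: if $f\in L^2(0,T;\cV)$ and $\p_tf\in L^2(0,T;\cV')$, then $f\in C([0,T];L^2_\sigma)$ and $\frac d{dt}\|f\|^2=2\langle\p_tf,f\rangle$. It applies to $\p_3^ju$ for $j\le n$, because $\nabla u$ and $u\otimes u$ belong to $L^2(0,T;H^{0,n})$. Thus $u\in C([0,\infty[;H^{0,n})$.

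\smallskip
\emph{Uniqueness.} Let $u$ and $v$ be two solutions with the same data, in the class of Theorem \ref{thm1} or of Theorem \ref{thm2}. In either case their gradients belong to $L^2(0,T;H^{0,1})$; for $(ANS)$ this holds because $m\ge2$. The Lions-Magenes lemma then applies to $w=u-v$, and \eqref{fixed} with $H=L^2(\R)$ gives
\begin{align*}
\tfrac12\tfrac d{dt}\|w\|^2+\|\nabla_\nu w\|^2=-(w\cdot\nabla u|w)
&\le\|\nabla u\|_{L^2(D;L^\infty(\R))}\|w\|_{L^4(D;L^2(\R))}^2\\
&\le\|\nh w\|^2+C\|\nabla u\|_{H^{0,1}}^2\|w\|^2 .
\end{align*}
Gronwall's lemma yields $w=0$.

\end{document}
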